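\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bn}{\mathbf n}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}

\begin{document}

\title{The leading non-Fermi-liquid correction to the conductivity of fermions coupled to gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The quasiclassical kinetic equation is used to obtain the exchange correction to the conductivity of a metal with dilute impurities of arbitrary strength, at any $T\tau$, in a manifestly gauge-invariant form. In three dimensions transverse photons give a $T^{2/3}$ term, whose coefficient is found for arbitrary scattering phase shifts. It dominates the $T^{4/3}$ term obtained earlier. At lower temperatures it crosses over to a $\sqrt T$ law, which exceeds the Coulomb exchange term of Altshuler and Aronov once the mean free path is longer than $1.11$ London lengths. For $s$-wave impurities the whole crossover is reduced to one integral. The dependence on the phase shifts is also found in two dimensions.
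\end{abstract}

\section{Introduction}

The magnetic interaction between electrons is not screened in the static limit, and at low enough temperatures it destroys the Fermi liquid even in an ordinary metal \cite{HNP,R}. Its effect on thermodynamic quantities is a weak logarithm. Its effect on transport is harder to establish, since many renormalizations cancel in the dc conductivity \cite{PK}.

Khveshchenko and Reizer \cite{KR} argued that the interference between impurity scattering and the exchange of transverse photons escapes this cancellation. For photon momenta $q\gg1/l$, where $l$ is the mean free path, they obtained $\Delta\sigma/\sigma_0\propto T^{4/3}$ in three dimensions (3D) and $\Delta\sigma/\sigma_0\propto T$ in two (2D). They kept only the terms containing the real part of the photon propagator.

Interference corrections have since been understood much better. Zala, Narozhny and Aleiner \cite{ZNA} and Gornyi and Mirlin \cite{GM} extended the Altshuler--Aronov theory \cite{AA} of the Coulomb interaction in 2D to arbitrary $T\tau$. Sergeev, Reizer and Mitin \cite{SRM} treated ballistic Coulomb and phonon corrections in 3D. The closest work to ours is that of Paul {\it et al.} \cite{PPNM} and Paul \cite{P}, who found $\Delta\sigma\propto-T^{(d-1)/3}$ for critical spin fluctuations and white-noise disorder. All these theories treat the impurities in the Born approximation. The gauge-field problem was studied in the 2D diffusive regime in \cite{K,MW,G,LGMW}. To our knowledge the 3D result of \cite{KR} has not been revised.

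Here we derive the exchange correction for any interaction vertex, any $T\tau$ and any set of phase shifts. Applied to transverse photons in 3D it gives, in the temperature range considered in \cite{KR},
\[
\frac{\sigma(T)-\sigma(0)}{\sigma_0}=0.541\,\bar\Gamma\Big(\frac{\alpha T}{c\,p_F}\Big)^{2/3}.
\]
Here $\alpha$ is the fine structure constant, $\hbar=k_B=1$, and $\bar\Gamma$ is an explicit function of the phase shifts, equal to $2+\pi^2/8$ for weak isotropic scatterers. A $T^{4/3}$ term appears only at the next order. We also find the low-temperature limit, the crossover between the two limits, and a separate $T^{1/3}$ law for resonant scatterers.

All results are of first order in the dynamically screened interaction and of leading order in $1/p_Fl$ and $q/p_F$. The terms left out are estimated in Sec.~5.

\section{Quasiclassical Kinetic Equation}

We consider an isotropic band with Fermi velocity $\bv=v\bn$ and two-spin density of states $\nu$. Angular brackets denote the average over $\bn$. The impurities have density $n_i$ and are spherically symmetric, with finitely many nonzero phase shifts $\delta_j$ of arbitrary size. The scattering matrix $S=1+R$ is a unitary operator on functions of $\bn$, with eigenvalues $e^{2i\delta_j}$. In 3D its kernel is given by $R(\theta)=\sum_j(2j+1)(e^{2i\delta_j}-1)P_j(\cos\theta)$.

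The scattering probability is $w=\gamma|R|^2$, with $\gamma=n_i/\pi\nu$. The collision operator, the transport time and the classical propagator are
\begin{equation}
Cf=\av{w\,(f-f')}',\qquad \tau^{-1}=\av{w\,(1-\cos\theta)},\qquad
\mathcal D_\omega=(\omega+i\bv\cdot\bq+C)^{-1}. \tag{1}
\end{equation}
A prime refers to a second direction $\bn'$, and $\omega>0$ is a Matsubara frequency. We write $l=v\tau$, $D=v^2\tau/d$ and $\sigma_0=e^2\nu D$.

In a slowly varying perturbation $h$, the quasiclassical Green's function $g(\mathbf r,\bn)$ is a matrix in the fermionic frequencies $\epsilon$. It obeys the Eilenberger equation with the $T$-matrix self-energy \cite{E}:
\begin{equation}
\bv\cdot\nabla g+[M,g]=0,\qquad g^2=1,\qquad
M=\epsilon+ih+2i\gamma\,[(1+iKg)^{-1}K](\bn,\bn). \tag{2}
\end{equation}
Here $S=(1-iK)/(1+iK)$, and $g=\Lambda\equiv{\rm sgn}\,\epsilon$ at $h=0$. We split matrices into blocks of positive and negative $\epsilon$ and use the Dyson--Maleev parametrization \cite{IS}:
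\begin{equation}
g=\mathcal T\Lambda\mathcal T^{-1}=\begin{pmatrix}1-2XY&2X-2XYX\\2Y&2YX-1\end{pmatrix},\qquad
\mathcal T=\begin{pmatrix}1-XY&-X\\Y&1\end{pmatrix}. \tag{3}
\end{equation}
Equation (2) is the stationarity condition for an action of the ballistic $\sigma$-model type \cite{MK},
\begin{equation}
\mathcal A=2\pi\nu\int d\mathbf r\Big\{\av{\Tr Y\,\bv\cdot\nabla X}-\tfrac12\av{\Tr(\epsilon+ih)g}-\gamma\Tr\ln(1+iKg)\Big\}. \tag{4}
\end{equation}
The last trace includes the directions. Variation of $Y$ gives the Riccati equation $\bv\cdot\nabla X+M_{++}X-XM_{--}+XM_{-+}X=M_{+-}$. Variation of $X$ gives the $(-+)$ block of (2), and together they are equivalent to (2). Since $\delta\mathcal A/\delta h=-i\pi\nu g$, the stationary value of $\mathcal A$ generates the disorder-averaged response functions. As usual, the diamagnetic term cancels the static response of the states far from the Fermi surface.

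The impurity term takes a simple form. With $\Pi=(1+g)/2$ we have $1+iKg=(1+iK)[\Pi+S(1-\Pi)]$. Multiplying the bracket from the right by $\mathcal T$, whose determinant is one, gives
\begin{equation}
\det\begin{pmatrix}1-XY&-SX\\Y&S\end{pmatrix}=\det S\,\det[1+(\Delta X)Y],\qquad \Delta X\equiv SXS^\dagger-X. \tag{5}
\end{equation}
By unitarity, $\gamma\,(\Delta f)(\bn,\bn)=-Cf$ for any function $f(\bn)$. Up to a constant and terms of sixth order,
\begin{align}
\frac{\mathcal A}{2\pi\nu}=\int d\mathbf r\Big\{&\big\langle\Tr\big[Y(\mathcal D^{-1}+i\hat h)X-ih_{-+}X-iYh_{+-}\big]\big\rangle\nonumber\\
&+i\av{\Tr h_{-+}XYX}+\tfrac{\gamma}{2}\Tr[(\Delta X)Y]^2\Big\}, \tag{6}
\end{align}
where $\hat hX=h_{++}X-Xh_{--}$. The first line has the stationary value
\begin{equation}
\av{\Tr h_{-+}(\mathcal D^{-1}+i\hat h)^{-1}h_{+-}}. \tag{7}
\end{equation}
To fourth order in $h$, the second line may be evaluated on the first-order solution.

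Let $h$ contain a uniform probe $A$, with frequency $\pm\Omega$ and vertex $u=ev_x$. Let it also contain a gauge fluctuation $a$, with $\pm(\bq,\omega)$ and vertex $\chi(\bn)$. For a transverse photon of polarization $\be$, $\chi=(e/c)\,\bv\cdot\be$. Per unit amplitude, the first-order fields $X$ and $Y$ both equal $ix$ for the fluctuation and $iy$ for the probe, where
\begin{equation}
x=\mathcal D_\omega\chi,\qquad y=(\Omega+C)^{-1}u=u/(\Omega+1/\tau). \tag{8}
\end{equation}
There are $\omega/2\pi T$ pairs $\epsilon>0>\epsilon'$ with $\epsilon-\epsilon'=\omega$. The second-order action per unit volume is therefore
\[
T^{-1}\big(\Omega\sigma|A|^2+\nu\omega\av{\chi x}|a|^2\big),\qquad \sigma=\nu\av{uy}.
\]
This contains the Drude conductivity and the photon polarization operator.

We now count frequencies at higher orders. A first-order field of frequency $\omega_1$ is constant on $0<\epsilon<\omega_1$. Let $\hat h$ act on it with frequency $\omega_2$. The term $h_{++}X$ shifts this interval by $\omega_2$, and the term $Xh_{--}$ leaves it in place. The result is then restricted to $0<\epsilon<\omega_1+\omega_2$.

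For $\omega_2\le0$ the two terms cancel. For $\omega_2>0$ they leave a function $\phi(\epsilon)$ equal to $-1$ below $\min(\omega_1,\omega_2)$, to $+1$ above $\max(\omega_1,\omega_2)$, and to zero in between. It is symmetric in $\omega_1$ and $\omega_2$. Since $\sum_\epsilon\phi=0$, the cubic term of (7) vanishes, and there are no Aslamazov--Larkin contributions. The static component of $a$ drops out as well.

Put $N=\min(\omega,\Omega)/2\pi T$, so that $\sum_\epsilon\phi^2=2N$. The coefficient of $|A|^2|a|^2$ in (7) is $-2N\av{z\mathcal D_{\omega+\Omega}z}$, with $z=ux+\chi y$.

In each of the two terms in the second line of (6), the frequencies $\omega,\Omega$ can be assigned to the two $X$ factors in two ways. The frequencies $-\omega,-\Omega$ can be assigned to the other two factors in two ways. Each assignment fixes all fermionic frequencies but one, which takes $N$ values. The full coefficient of $|A|^2|a|^2$ per unit volume is thus $2\pi\nu NB$, where
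\begin{equation}
B=-2\av{z\mathcal D_{\omega+\Omega}z}+2\av{xyz}+\gamma\Tr[(\Delta x)x(\Delta y)y+(\Delta x)y(\Delta y)x]. \tag{9}
\end{equation}
From here on traces run over directions only.

To simplify (9), note that (8) implies
\begin{equation}
z=\mathcal D_{\omega+\Omega}^{-1}(xy)+J,\qquad J=xCy+yCx-C(xy)=\av{w\,(x-x')(y-y')}'. \tag{10}
\end{equation}
The first two terms of (9) then become $-2\av{xyJ}-2\av{J\mathcal D_{\omega+\Omega}J}$. The identity $(\Delta x)(\Delta y)=\Delta(xy)-x\Delta y-(\Delta x)y$ shows that $J$ is the diagonal of $\gamma(\Delta x)(\Delta y)$, and equally of $\gamma(\Delta y)(\Delta x)$. Hence $-2\av{xyJ}$ completes the trace in (9) to a product of commutators:
\begin{equation}
\boxed{\;B=\gamma\Tr\big([SxS^\dagger,x]\,[SyS^\dagger,y]\big)-2\av{J\,\mathcal D_{\omega+\Omega}\,J}\;} \tag{11}
\end{equation}
A gauge transformation adds a multiple of $\omega+i\bv\cdot\bq$ to $\chi$, and hence a constant to $x$. Each term of (11) is separately invariant. In the Born limit $R^\dagger\simeq-R$, and
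\begin{equation}
B=-\av{\av{w\,(x-x')^2(y-y')^2}}'-2\av{J\mathcal D_{\omega+\Omega}J}. \tag{12}
\end{equation}

Averaging over $a$ with the screened propagator $U(q,\omega)$ gives
\begin{equation}
\delta\sigma(\Omega)=\frac{\nu T}{\Omega}\sum_{\omega>0}\min(\omega,\Omega)\,F(\omega,\Omega),\qquad
F=\sum_{\rm pol}\int\frac{d^dq}{(2\pi)^d}\,UB. \tag{13}
\end{equation}
The frequency sum equals $\sum_{\omega>0}\omega[F(\omega,\Omega)-F(\omega+\Omega,\Omega)]$. This expression is analytic for ${\rm Re}\,\Omega>0$, so we can let $\Omega\to0$. Averaging also over the direction of the probe, we find
\begin{equation}
\frac{\delta\sigma}{\sigma_0}=-T\sum_{\omega>0}\omega\,\Phi'(\omega),\qquad
\Phi=\int\frac{d^dq}{(2\pi)^d}\,\mathcal U\mathcal B,\qquad
\mathcal B=\tau\sum_{\rm pol}\sum_{i=1}^dB\big|_{\Omega=0}. \tag{14}
\end{equation}
In (14) and below the vertices are normalized so that $x=\mathcal D_\omega(\bn\cdot\be)$, $y=n_i$ is the $i$th component of $\bn$, and $\mathcal U=(ev/c)^2U$.

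High frequencies only shift $\sigma(0)$. The difference $\Delta\sigma=\sigma(T)-\sigma(0)$ is a sum minus the corresponding integral, and it is determined by $\omega\sim T$. If $\Phi\propto\omega^{\kappa-1}$ there, with $0<\kappa<1$, then $\sum_{m\le L}m^{\kappa-1}-L^\kappa/\kappa\to\zeta(1-\kappa)$ gives
\begin{equation}
\Delta\sigma/\sigma_0=(1-\kappa)\,\zeta(1-\kappa)\,T\,\Phi(2\pi T). \tag{15}
\end{equation}

Equations (11) and (13) can be checked against three known limits.

(i) For the Coulomb interaction, $\chi=1$ and $U=-(\omega+Dq^2)/\nu Dq^2$ in the diffusive regime. The diffusion pole in (11) gives $B=8e^2D^2q_x^2/(\omega+Dq^2)^3$. In 3D this yields
\[
\Delta\sigma_{AA}=\frac{|\zeta(1/2)|}{6\pi\sqrt{2\pi}}\,e^2\sqrt{T/D},
\]
which is the exchange term of \cite{AA}.

(ii) For ballistic motion and white-noise disorder, the first term of (12) is proportional to $\av{x^2}-\av{x}^2+\av{x\bn}^2$. This is the kernel (2.5) of \cite{SRM}. In 2D it gives the singlet term $e^2T\tau/\pi$ of \cite{ZNA}.

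(iii) For a transverse field of unit charge in the 2D diffusive regime, $B=-4e^2D^2/(\omega+\Omega+Dq^2)$. Then (13) coincides with Eqs.~(7) and (8) of \cite{MW}.

\section{Gauge interactions in 3D}

The polarization operator found above gives
\begin{equation}
\mathcal U=\frac{4\pi(ev/c)^2}{q^2+\omega^2/c^2+3\omega\av{(\bn\cdot\be)\mathcal D_\omega(\bn\cdot\be)}/\lambda^2},\qquad
\frac1{\lambda^2}=\frac{4\pi e^2\nu v^2}{3c^2}, \tag{16}
\end{equation}
where $\lambda$ is the London length. For $vq\gg\omega,1/\tau$ the average in (16) is $\pi/4vq$. The denominator is then $q^2+b\omega/q$, with $b=e^2p_F^2/c^2$. We define
\begin{equation}
q_T=(2\pi bT)^{1/3},\qquad T_3=v/\lambda,\qquad T_1=T_3(\lambda/l)^3. \tag{17}
\end{equation}
Up to numerical factors, $T_1$ and $T_3$ are the scales of \cite{KR}.

We begin with the interval $T_1\ll T\ll T_3$, which exists for $l\gg\lambda$. In it both $1/q_Tl\sim(T_1/T)^{1/3}$ and $T/vq_T\sim(T/T_3)^{2/3}$ are small. To leading order,
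\[
x=\frac{\bn\cdot\be}{vq\,(\eta+i\mu)},\qquad \mu=\bn\cdot\hat\bq,\qquad \eta\to+0.
\]
Each further collision costs a factor $1/ql$. This is so because $w$ is smooth and all poles in $\mu$ lie on one side of the real axis. The second term of (11), which is quadratic in $w$, can therefore be dropped.

By isotropy we may average over $\hat\bq$ at fixed $\bn$ and $\bn'$. We use $\sum_{\rm pol}(\bn\cdot\be)(\bn'\cdot\be)=\cos\theta-\mu\mu'$ and write $i\mu=(\eta+i\mu)-\eta$. This gives
\begin{equation}
(vq)^2\sum_{\rm pol}\overline{xx'}={\rm const}+(\cos\theta+\eta^2)I(\theta),\qquad
I=\overline{(\eta+i\mu)^{-1}(\eta+i\mu')^{-1}}, \tag{18}
\end{equation}
where the constant does not depend on $\theta$. With a Feynman parameter,
\[
I=\int_0^1\frac{dt}{\eta^2+|t\bn+(1-t)\bn'|^2}\;\to\;\frac{\theta}{\sin\theta}.
\]
The right-hand side of (18) thus equals its value at $\theta=0$ minus
\begin{equation}
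\Gamma(\theta)=1-\theta\cot\theta\ \ge0. \tag{19}
\end{equation}
This is the function known from the renormalization of a Wilson line with a cusp \cite{Pol}. Here the cusp is the kink that the impurity makes in the electron's path. The pole at $\theta=\pi$ is integrable on the sphere, so the limit $\eta\to0$ commutes with the remaining angular integrals.

After the average, $[SxS^\dagger,x]=S(xS^\dagger x)-(xSx)S^\dagger$ is rotationally invariant. The $\theta$-independent part of (18) cancels in it. Its eigenvalues are $2i\beta_j/(vq)^2$, where
\begin{equation}
\beta_j={\rm Im}\big[e^{-2i\delta_j}\av{\Gamma(\theta)R(\theta)P_j(\cos\theta)}\big]. \tag{20}
\end{equation}

The second commutator is treated in the same way. Put $\Delta_j=\delta_j-\delta_{j+1}$. The recurrence for $\cos\theta\,P_j$ shows that $\sum_i[Sn_iS^\dagger,n_i]$ has the eigenvalues
\[
\frac{2i}{2j+1}\big[(j+1)\sin2\Delta_j-j\sin2\Delta_{j-1}\big].
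\]
We take the trace of the product and use $\tau^{-1}=4\gamma\sum_j(j+1)\sin^2\Delta_j$. The result is
\begin{equation}
\mathcal B=-\frac{4\bar\Gamma}{(vq)^2},\qquad
\bar\Gamma=\frac{\sum_j(j+1)\sin2\Delta_j\,(\beta_j-\beta_{j+1})}{4\sum_j(j+1)\sin^2\Delta_j}. \tag{21}
\end{equation}
Note that $4\bar\Gamma$ is the logarithmic derivative of $1/\tau$ under the shift $\delta_j\to\delta_j+t\beta_j$. The effect is equivalent to a renormalization of the phase shifts, as in one-dimensional and mesoscopic conductors \cite{MYG}.

In the Born limit, $\bar\Gamma$ follows directly from (12). For an $s$-wave scatterer with phase shift $\delta$, the averages $\av{\Gamma}=2$ and $\av{\Gamma\cos\theta}=-\pi^2/8$ give $\beta_0-\beta_1=(2+\pi^2/8)\sin2\delta$. Thus
\begin{equation}
\bar\Gamma_{\rm Born}=\frac{\av{w(1-\cos\theta)(1-\theta\cot\theta)}}{\av{w(1-\cos\theta)}},\qquad
\bar\Gamma_{s}=\Big(2+\frac{\pi^2}{8}\Big)\cos^2\delta. \tag{22}
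\end{equation}
The first is positive for every cross-section.

The momentum integral converges at both ends:
\begin{equation}
\Phi=-\frac{8\bar\Gamma e^2}{\pi c^2}\int_0^\infty\frac{q\,dq}{q^3+b\omega}=-\frac{16\,\bar\Gamma e^2}{3\sqrt3\,c^2}\,(b\omega)^{-1/3}. \tag{23}
\end{equation}
Equation (15) with $\kappa=2/3$ and $\zeta(1/3)=-0.9734$ now gives our main result,
\begin{equation}
\boxed{\;\frac{\Delta\sigma}{\sigma_0}=\frac{8|\zeta(1/3)|}{9\sqrt3\,\pi}\,\bar\Gamma\Big(\frac{q_T}{p_F}\Big)^2=0.541\,\bar\Gamma\Big(\frac{\alpha T}{c\,p_F}\Big)^{2/3},\qquad T_1\ll T\ll T_3.\;} \tag{24}
\end{equation}
It contains neither the electron mass nor the impurity concentration. The exponent is the one found for spin fluctuations in \cite{P}. For Born scatterers the sign is opposite to that of \cite{P}: the conductivity grows with temperature.

It is now easy to see why (24) is absent from \cite{KR}. On the real axis, (14) is an integral of ${\rm Im}(\mathcal U\mathcal B)$ with the weight $\partial_\omega[\omega\coth(\omega/2T)]$. The leading kernel (21) is real, so (24) comes entirely from ${\rm Im}\,\mathcal U$. The real part of $\mathcal U$, which is the part kept in \cite{KR}, enters only with the correction to $\mathcal B$ of relative order $\omega/vq$. It yields a term smaller than (24) by $(T/T_3)^{2/3}$, that is, a $T^{4/3}$ term.

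We turn to the opposite limit $T\ll\min(T_1,1/\tau)$, in which $ql\ll1$. The transverse vertex is odd under a rotation by $\pi$ about $\bq$. It does not excite the diffusion mode, and $x=\tau\,\bn\cdot\be$. However, $J$ has the nonzero average $\av J=2\av{xCy}=2e_i/3$, where $e_i$ is a component of $\be$. The diffusion pole in the second term of (11) then dominates, and for any phase shifts
\[
\mathcal B=-\frac{16\tau}{9(\omega+Dq^2)}.
\]
The denominator of (16) is now $q^2+\omega/D_m$, where $D_m=c^2/4\pi\sigma_0$ is the magnetic diffusion coefficient. Hence
\begin{equation}
\Phi=-\frac{16e^2}{3c^2}\,\frac{\omega^{-1/2}}{D^{-1/2}+D_m^{-1/2}}. \tag{25}
\end{equation}
Using (15) with $\kappa=1/2$, we obtain
\begin{equation}
\boxed{\;\Delta\sigma=\frac{4r^2}{1+r}\,\Delta\sigma_{AA},\qquad r=\sqrt{\frac{D}{D_m}}=\frac{l}{\sqrt3\,\lambda}.\;} \tag{26}
\end{equation}
This term adds to the Coulomb term $\Delta\sigma_{AA}$ and has the same $\sqrt T$ dependence. It is the larger of the two for $r>(1+\sqrt{17})/8$, that is, for $l>1.11\lambda$. In a clean metal the $\sqrt T$ anomaly is therefore mainly magnetic. Equation (26) is the 3D counterpart of the enhanced logarithm of \cite{MW}.

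For $s$-wave scatterers the kernel can be found at all $q$ and $\omega$. Let $Z=ql$, $W=1+\omega\tau$ and $\mathcal D_0=(W+iZ\mu)^{-1}$. Define $f_0=\av{\mathcal D_0}$ and $f_k=\av{(\bn\cdot\be)^2\mathcal D_0^k}$ for $k=1,2,3$:
\begin{align}
f_0&=\frac1Z\arctan\frac ZW,& f_1&=\frac{(Z^2+W^2)f_0-W}{2Z^2},\nonumber\\
f_2&=\frac{1-Wf_0}{Z^2},& f_3&=\frac1{2Z^2}\Big(f_0-\frac{W}{Z^2+W^2}\Big). \tag{27}
\end{align}
All four are positive, and $f_0<1$. Let $P$ be the projector on constant functions. Then $S=1+RP$, with $R=e^{2i\delta}-1$, and
\[
\mathcal D_\omega=\tau\Big[\mathcal D_0+\frac{\mathcal D_0P\mathcal D_0}{1-f_0}\Big],\qquad x=\tau\mathcal D_0\,\bn\cdot\be .
\]
Since $\av x=\av y=0$, we have $J=(xy+\av{xy})/\tau$ and
\[
[SxS^\dagger,x]=R\,Px^2-R^*x^2P-(R-R^*)\,xPx,
\]
with the same formula for $y$. The first term of (11) becomes
\[
-\frac2\tau\big[\av{x^2y^2}+\cos2\delta\,\av{x^2}\av{y^2}+2\cos^2\!\delta\,\av{xy}^2\big].
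\]
Adding the second term and summing over $i$ and both polarizations gives $\mathcal B=-4\tau^2k$, where
\begin{equation}
k=2\cos^2\!\delta\,(f_2+f_1^2)+f_3+2f_1f_2+f_1^2f_0+\frac{(f_2+f_1f_0)^2}{1-f_0}>0. \tag{28}
\end{equation}
For any $T\tau$ and any $l/\lambda$, the correction is given by (14) with
\begin{equation}
\Phi=-\frac{8e^2l}{\pi c^2}\int_0^\infty\frac{k\,Z^2\,dZ}{Z^2+(\omega l/c)^2+3f_1\omega/T_1}. \tag{29}
\end{equation}
At large $Z$, $k\to\bar\Gamma_s/Z^2$. At small $Z$ and $\omega\tau$, $k\to4/(9\omega\tau+3Z^2)$. These limits reproduce the two kernels obtained above.

In the clean limit $l/\lambda\to\infty$ at fixed $T/T_1$, we may set $W=1$ and drop $\omega l/c$. The integrand of (29) is then $kE/(\omega+E)$, where $E(Z)=T_1Z^2/3f_1$. The frequency sum is expressed through the digamma function $\psi$:
\begin{equation}
\frac{\Delta\sigma}{\sigma_0}=\frac{4e^2l}{\pi^2c^2}\int_0^\infty dZ\,k(Z)\,E(Z)\,H\Big(\frac{E(Z)}{2\pi T}\Big), \tag{30}
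\end{equation}
\begin{equation}
H(s)=\psi(1+s)+s\psi'(1+s)-\ln s-1=-2\int_0^\infty\frac{t\,dt}{t^2+s^2}\,\frac{d}{dt}\,\frac{t}{e^{2\pi t}-1}. \tag{31}
\end{equation}
The second form follows from Binet's formula after an integration by parts. It shows that $H$ is positive and decreasing. Since $k>0$, the conductivity increases monotonically throughout the crossover from (26) to (24), for every $\delta$.

For a resonant scatterer, $\delta=\pi/2$, the coefficient in (24) vanishes. At large $Z$, Eq.~(28) then gives $k\to(3\pi/4+\pi^3/32)/Z^3$. From (29) and (15) with $\kappa=1/3$ and $\zeta(2/3)=-2.448$, we find for $T_1\ll T\ll T_3$
\begin{equation}
\frac{\Delta\sigma}{\sigma_0}=\frac{32|\zeta(2/3)|}{9\sqrt3}\Big(\frac{3\pi}4+\frac{\pi^3}{32}\Big)\frac{e^2T}{c^2q_T^2\,l}\;\propto\;\frac{T^{1/3}}{l}. \tag{32}
\end{equation}
In this case $\Delta\sigma$ itself does not depend on the impurity concentration. This regime has no analogue in the Born approximation.

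\section{Gauge interactions in 2D}

Let the fermions couple with charge $\tilde e$ to a purely two-dimensional transverse field, as in \cite{KR}. In the ballistic regime
\[
\mathcal U=\frac{4\pi(\tilde ev/c)^2}{q^2+b_2\omega/q},\qquad b_2=\frac{4\pi\tilde e^2\nu v}{c^2},
\]
and now $q_T=(2\pi b_2T)^{1/3}$.

Equation (18) still holds. The angular average of $(\eta+i\rho\cos\varphi)^{-2}$ is $\eta(\eta^2+\rho^2)^{-3/2}$, and the Feynman integral gives $I=\eta(1+\eta^2)^{-1/2}[\eta^2+\cos^2(\theta/2)]^{-1}$. In place of (19) we get
\begin{equation}
\Gamma(\theta)=\frac{\eta\,\sin^2(\theta/2)}{\sqrt{1+\eta^2}\,[\eta^2+\cos^2(\theta/2)]}\;\to\;2\pi\delta(\theta-\pi). \tag{33}
\end{equation}
Only backscattering survives, in line with the known enhancement of the $2p_F$ vertex \cite{AIM}.

The phase shifts are now labeled by all integers $m$, and $R(\theta)=\sum_m(e^{2i\delta_m}-1)e^{im\theta}$. The second commutator has the eigenvalues $i(\sin2\Delta_m-\sin2\Delta_{m-1})$, and $\tau^{-1}=2\gamma\sum_m\sin^2\Delta_m$. Therefore $\mathcal B=-4\bar\Gamma_2/(vq)^2$, where
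\begin{equation}
\bar\Gamma_2=\frac{\sum_m\sin2\Delta_m\,(\beta_m-\beta_{m+1})}{4\sum_m\sin^2\Delta_m},\qquad
\beta_m=(-1)^m\,{\rm Im}\big[e^{-2i\delta_m}R(\pi)\big]. \tag{34}
\end{equation}
This equals $2\tau w(\pi)$ in the Born limit and $2\cos^2\delta$ for $s$-wave scatterers.

The momentum integral gives $\Phi=-(16\pi/3\sqrt3)\,\bar\Gamma_2\,(\tilde e/c)^2(b_2\omega)^{-2/3}$. With $\nu v=p_F/\pi$, Eq.~(15) yields
\begin{equation}
\frac{\Delta\sigma}{\sigma_0}=\frac{4|\zeta(2/3)|}{9\sqrt3}\,\bar\Gamma_2\,\frac{q_T}{p_F}\;\propto\;T^{1/3},\qquad q_T\gg\frac1l,\ \frac Tv. \tag{35}
\end{equation}
For $\bar\Gamma_2\sim1$ this exceeds the linear term of \cite{KR} by a factor of order $vq_T/T$. The exponent is that of \cite{PPNM}; what (34) adds is the dependence on the phase shifts. In 2D the gauge interaction becomes strong at low energies \cite{AIM}, and we claim (35) only as the first-order exchange term.

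\section{Discussion}

We first consider the terms omitted in 3D. The statements in this paragraph are power-counting estimates and are not part of the derivation. Higher orders in the photon propagator carry the factor $e^2v/c^2=\alpha v/c\sim10^{-5}$, up to logarithms. Hartree diagrams give a correction of the usual Fermi-liquid type, with an amplitude of the same order. In 3D the Fermi-surface average of the magnetic interaction is only logarithmically singular, unlike in 2D, where these diagrams are important \cite{G,LGMW}. The inelastic $T^{5/3}$ term quoted in \cite{KR} lies beyond the quasiclassical approximation. Its ratio to (24) is at most of order $T\tau/(\lambda p_F)^2$, and $(\lambda p_F)^2\sim10^5$ in a simple metal.

As an example, take the free-electron parameters of potassium: $p_F=0.75\times10^8\,{\rm cm}^{-1}$, $v=0.86\times10^8$~cm/s and $\lambda=45$~nm. Then $T_3\approx150$~K, and (24) reads
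\[
\Delta\sigma/\sigma_0\approx3.1\times10^{-7}\,\bar\Gamma\,(T/1\,{\rm K})^{2/3}.
\]
For weak isotropic scatterers this is $1.0\times10^{-6}$ at 1~K, provided $l\gg1/q_T\approx0.1\,\mu$m. At the same temperature, the $T^{4/3}$ term of \cite{KR} is $2.5\times10^{-8}$. The ballistic Coulomb singlet term $\propto T^2\ln T$ of \cite{SRM} is about $1\times10^{-8}$.

For $l=1\,\mu$m we have $T_1\approx13$~mK. Well below this temperature, (26) exceeds the Coulomb $\sqrt T$ term by a factor of about 50.

For $\bar\Gamma>0$, Eq.~(24) describes a resistivity term that is proportional to the residual resistivity and decreases on heating. It competes with the $T^2$ terms from electron--electron scattering and from electron--phonon--impurity interference \cite{SRM}. If these add up to, say, $10^{-5}(T/1\,{\rm K})^2$ of the residual resistivity, a minimum appears near 0.1~K. Unexpected behavior of the resistivity below 1~K has been reported in potassium- and lithium-based alloys \cite{BPS}. We have not compared our formulae with those data and do not claim to explain them.

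\section{Summary}

We have derived the exchange correction to the conductivity, Eqs.~(11) and (14), for dilute impurities of arbitrary strength and at arbitrary $T\tau$. In a 3D metal the leading effect of transverse photons is the $T^{2/3}$ term (24), which dominates the previously known $T^{4/3}$ term. Its coefficient is fixed by the impurity phase shifts through the cusp function $1-\theta\cot\theta$. At lower temperatures it turns into the $\sqrt T$ term (26), which is larger than the Coulomb exchange term for $l>1.11\lambda$. For $s$-wave impurities the crossover is given by (30) and is monotonic, and at resonance the $T^{2/3}$ law is replaced by (32). In 2D the same method gives the ballistic exchange term (35) for arbitrary phase shifts.

\end{document}
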